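\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\zt}{\tilde\zeta}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Quaternionic K\"ahler metrics from one Gram--Schmidt step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
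\maketitle

\begin{abstract}
\noindent
We give a short proof of the formula of Alekseevsky, Cort\'es, Dyckmanns
and Mohaupt for the metric in the HK/QK correspondence. One Gram--Schmidt
step, applied to a quaternion-valued bilinear form, produces the metric as
real part and the curvature of an $\mathrm{Sp}(1)$-connection as imaginary
part. The proof is self-contained and is the same in every signature and
dimension, including dimension four. We also recover the K/K correspondence
and the one-loop deformed Ferrara--Sabharwal metric.
\end{abstract}

\tableofcontents

\section*{Introduction}

The HK/QK correspondence turns a hyper-K\"ahler manifold with a rotating
Killing field $Z$ into a quaternionic K\"ahler manifold of the same
dimension. It is due to Haydys \cite{Ha}; see \cite{ACM} for indefinite
metrics and \cite{APP,Hi2} for its twistor description. Alekseevsky,
Cort\'es, Dyckmanns and Mohaupt found a closed formula for the resulting
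metric \cite[Theorem 2]{ACDM}. They used it to show that the
Ferrara--Sabharwal metric \cite{FS} and its one-loop deformation \cite{RSV}
are quaternionic K\"ahler. Their proof rests on the conification theorem of
\cite{ACM} and on the theory of the Swann bundle \cite{S}.

Other proofs have been given since. Macia and Swann \cite{MS} twist a
deformation of the hyper-K\"ahler metric and apply Swann's theorem on closed
fundamental four-forms. Fowdar \cite{F} obtains a version of the
correspondence by quaternionic K\"ahler reduction. Closest to the present
paper is the direct proof of Dyckmanns \cite{D}, extended by Dyckmanns and
Vaughan \cite{DV}. It splits the tangent bundle along the quaternionic span
of $Z$ and verifies a structure equation for the fundamental two-forms by
computing with adapted one-forms. In dimension greater than four it concludes
by the differential criterion of \cite{S,ABM}. Dimension four is treated
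separately, by taking a product with a flat space and using that quaternionic
submanifolds are totally geodesic \cite{G}.

In this paper we keep Dyckmanns' plan of proving a structure equation, but
obtain that equation together with the metric. The metric and the three
K\"ahler forms are the components of a single quaternion-valued form $h_P$ on
a circle bundle $P$. If $V$ is the lift of $Z$ to $P$, the Gram--Schmidt step
\[
 h_P(X,Y)-\frac{h_P(X,V)\,h_P(V,Y)}{h_P(V,V)}
\]
has the tensor of \cite{ACDM} as its real part and a multiple of a curvature
form as its imaginary part. Its kernel and its compatibility with the
quaternions can be read off from this expression. No splitting or adapted
frame is needed, and $Z$ may be null or have zeros.

Section \ref{critSec} shows that the structure equation implies the
quaternionic K\"ahler property. This criterion is known, but we prove it in
full, by a short pointwise argument that covers all dimensions at once. The
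main theorem is proved in Section \ref{formulaSec}. These two parts use only
textbook facts about connections and curvature. In Section \ref{coneSec} we
check that the metric is the one defined by the cone construction. The last
two sections recover the K\"ahler analogue and the application to the c-map,
which are Theorems 3 and 5 of \cite{ACDM}.

\section{The Hitchin lemma revisited}\label{critSec}

Metrics may be indefinite, and $(\al,\be,\ga)$ denotes a cyclic permutation
of $(1,2,3)$. Let $(M,g,J_1,J_2,J_3)$ be an almost hyper-Hermitian manifold
of dimension $4n$. Thus the $J_\al$ are skew-symmetric almost complex
structures with $J_1J_2=J_3$. We write $\om_\al=g(J_\al\cdot,\cdot)$ and
$Q=\mathrm{span}\{J_1,J_2,J_3\}$, and denote the Levi-Civita connection by
$\nabla$.

The pair $(g,Q)$ is \emph{quaternionic K\"ahler} if $\nabla$ preserves $Q$.
For $n=1$ one also requires that $g$ be Einstein and that the values of its
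Weyl tensor commute with $Q$, so that $g$ is half conformally flat. The
\emph{reduced scalar curvature} is $\mathrm{scal}/(4n(n+2))$.

For $a_\al=0$ the next statement is Hitchin's lemma \cite[Lemma 6.8]{Hi1},
and the use of $J_2+iJ_3$ in the proof is his idea. For the general case
compare \cite{ABM,MCS,I}.

\begin{Lem}\label{HitchinLem}
Suppose that $d\om_\al=2(a_\be\wedge\om_\ga-a_\ga\wedge\om_\be)$ for some
one-forms $a_1,a_2,a_3$. Then $J_1,J_2,J_3$ are parallel for the connection
$D=\nabla+\sum a_\al\otimes J_\al$.
\end{Lem}

\begin{proof}
We have $DJ_\al=\nabla J_\al-2(a_\be\otimes J_\ga-a_\ga\otimes J_\be)$. So
the tensor
\[ t_\al(X,Y,U):=g((D_XJ_\al)Y,U) \]
is skew in $Y,U$, and the hypothesis says that its cyclic sum is zero.

Complexify, and let $L$ be the $(-i)$-eigenspace of $J_1$. Both $L$ and
$\bar L$ are isotropic. The endomorphisms $J_2$ and $D_XJ_1$ anticommute with
$J_1$, so they map $L$ to $\bar L$. In particular $t_1(\cdot,L,\bar L)=0$.
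Differentiating $J_2+iJ_3=J_2(1-iJ_1)$ gives
\[ (t_2+it_3)(X,Y,U)=i\,t_1(X,Y,J_2U)\qquad\text{for } Y\in L. \]
For $Y,U\in L$ and any $X$, the cyclic identities for $t_2+it_3$ and then for
$t_1$ therefore yield
\[
 0=\underbrace{t_1(X,Y,J_2U)}_{=0}+t_1(Y,U,J_2X)+t_1(U,J_2X,Y)
  =-t_1(J_2X,Y,U).
\]
Thus $t_1(\cdot,L,L)=0$ as well. Since $t_1$ is real, it vanishes. The same
holds for $t_2$ and $t_3$ by cyclic symmetry.
\end{proof}

Versions of the following criterion appear in \cite{I} and, for $n=1$, in
\cite[Section 2]{FKS}. The decomposition of the curvature in the proof is
that of Alekseevsky \cite{A}.

\begin{Prop}\label{critProp}
Suppose that there are one-forms $a_\al$ and a constant $\nu\neq0$ with
\begin{equation}\label{structEq}
 da_\al-2a_\be\wedge a_\ga=\frac{\nu}{2}\,\om_\al .
\end{equation}
Then $(g,Q)$ is quaternionic K\"ahler with reduced scalar curvature $\nu$.
\end{Prop}

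\begin{proof}
Differentiating \eqref{structEq} gives the hypothesis of Lemma
\ref{HitchinLem}. Hence $\nabla=D-\sum a_\al\otimes J_\al$ preserves $Q$. By
\eqref{structEq} its curvature is
$R=R^D-\frac{\nu}{2}\sum\om_\al\otimes J_\al$, and the values of $R^D$
commute with $Q$.

Put $J_0=\mathrm{Id}$ and $(X\wedge Y)U=g(Y,U)X-g(X,U)Y$. The tensor
\[
 R_0(X,Y)=\frac14\sum_{m=0}^3J_mX\wedge J_mY
          -\frac12\sum_{\al=1}^3\om_\al(X,Y)J_\al ,
\]
familiar from $\bH P^n$, satisfies the first Bianchi identity and has Ricci
tensor $(n+2)g$. Its first term is the average of the conjugates
$J_m(X\wedge Y)J_m^{-1}$, so it commutes with $Q$. Therefore $W=R-\nu R_0$ is
an algebraic curvature tensor whose values commute with $Q$. The usual
formula for the Ricci form of a K\"ahler curvature tensor gives
\[ 2\,\mathrm{Ric}_W(X,J_1Y)=-\operatorname{tr}(J_1W(X,Y)), \]
and this trace is zero because $J_1W(X,Y)$ anticommutes with $J_2$. Thus
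$\mathrm{Ric}=\nu(n+2)g$. If $n=1$, then $R_0(X,Y)=X\wedge Y$, so $W$ is the
Weyl tensor.
\end{proof}

\section{The metric of the HK/QK correspondence}

\subsection{The explicit formula}\label{formulaSec}

Let $(M,g,J_1,J_2,J_3)$ be a hyper-K\"ahler manifold, $Z$ a Killing field
with $\cL_ZJ_2=-2J_3$, and $f$ a function with $df=-\om_1Z$. Here
$\om_1Z=\om_1(Z,\cdot)$, and likewise for other bilinear forms. Assume that
$f$ and $f_1=f-\frac12g(Z,Z)$ have no zeros, and put
$\sigma=\operatorname{sgn}f$.

Let $\pi:P\to M$ be a principal circle bundle with fundamental vector field
$X_P$ and a connection $\eta$ such that $d\eta=\om_1-\frac12d(gZ)$. We omit
pullbacks by $\pi$. Writing $\tilde Z$ for the horizontal lift of $Z$, define
\[ g_P=\frac{2}{f_1}\eta^2+g,\qquad V=\tilde Z+f_1X_P, \]
\[
 \theta_0=-\tfrac12df,\qquad \theta_1=\eta+\tfrac12gZ,\qquad
 \theta_2=\tfrac12\om_3Z,\qquad \theta_3=-\tfrac12\om_2Z .
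\]
In \cite{ACDM}, $V$ and $\theta_m$ are called $Z_1^P$ and $\theta_m^P$. The
hypotheses give $\cL_Z\om_1=0$, $\cL_Z\om_2=-2\om_3$ and $\cL_Z\om_3=2\om_2$.
By the choice of $\eta$ and Cartan's formula,
\begin{equation}\label{dthetaEq}
 d\theta_\al=\om_\al,\qquad \al=1,2,3.
\end{equation}

The following is \cite[Theorem 2]{ACDM}, without the assumption that
$g(Z,Z)\neq0$.

\begin{Th}\label{mainThm}
The symmetric tensor
\[ \tilde g_P=g_P-\frac2f\sum_{m=0}^3\theta_m^2 \]
satisfies $\cL_V\tilde g_P=0$ and $\ker\tilde g_P=\bR V$. On every
hypersurface $M'\subset P$ transversal to $V$,
\[ g'=\frac{1}{2|f|}\,\tilde g_P|_{M'} \]
is a quaternionic K\"ahler metric with reduced scalar curvature $4\sigma$.
\end{Th}

\begin{proof}
Let the unit quaternions $i_1,i_2,i_3$ act on $TM$ as $J_1,J_2,J_3$. The form
$h=g-\sum i_\al\om_\al$ is \emph{Hermitian}, that is,
\[ h(qX,Y)=q\,h(X,Y),\qquad h(Y,X)=\overline{h(X,Y)}\qquad(q\in\bH). \]
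Conversely, every nondegenerate Hermitian form arises in this way from its
real part, which is a hyper-Hermitian metric.

On $P$ put $h_P=g_P-\sum i_\al\om_\al$ and
$\theta=\theta_0-\sum i_\al\theta_\al$. The definitions say that
\begin{equation}\label{hVEq}
 h_P(\cdot,V)=2(\theta_1+i_1\theta_0-i_2\theta_3+i_3\theta_2)=2\theta\,i_1,
 \qquad h_P(V,V)=2f .
\end{equation}
The Gram--Schmidt step with respect to $V$ is therefore
\begin{equation}\label{GSEq}
 \tilde h(X,Y):=h_P(X,Y)-\frac{h_P(X,V)\,h_P(V,Y)}{h_P(V,V)}
 =h_P(X,Y)-\frac2f\,\theta(X)\overline{\theta(Y)} .
\end{equation}
Multiply out the last product, put $a_\al=\theta_\al/f$, and use
\eqref{dthetaEq} and $df=-2\theta_0$:
\begin{equation}\label{keyEq}
\begin{split}
 \tilde h&=\tilde g_P-\sum i_\al\Big(\om_\al
   +\frac2f(\theta_0\wedge\theta_\al-\theta_\be\wedge\theta_\ga)\Big)\\
 &=\tilde g_P-f\sum i_\al\,(da_\al-2a_\be\wedge a_\ga).
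\end{split}
\end{equation}

By construction $\tilde h(V,\cdot)=\tilde h(\cdot,V)=0$, so $\tilde h$ is a
form on $TP/\bR V$. Since $\eta(V)=f_1\ne0$, this quotient is identified with
$\ker\eta\cong\pi^*TM$. There \eqref{GSEq} reads
\begin{equation}\label{BEq}
 \tilde h(X,Y)=h(X,Y)-\frac{h(X,Z)h(Z,Y)}{2f}=h(BX,Y),\quad
 BX:=X-\frac{h(X,Z)}{2f}Z .
\end{equation}
This form is Hermitian. It is nondegenerate, because $\ker B\subset\bH Z$ and
$B$ acts on $\bH Z$ as multiplication by $f_1/f\neq0$. Hence
$\tilde g_P=\Re\tilde h$ has kernel $\bR V$.

Along $M'$ we have $TM'\cong TP/\bR V$. So $h'=\tilde h/(2|f|)$ defines an
almost hyper-Hermitian structure on $M'$. By \eqref{keyEq} its metric is $g'$
and its fundamental forms satisfy
\begin{equation}\label{omegaprimeEq}
 da_\al-2a_\be\wedge a_\ga=2\sigma\,\om'_\al .
\end{equation}
Proposition \ref{critProp} applies, with $\nu=4\sigma$, on each component of
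$M'$.

It remains to check invariance. By \eqref{hVEq}, $\theta_1(V)=f$ and the
other $\theta_m$ vanish on $V$. Thus $Vf=0$, and Cartan's formula gives
\[
 \cL_V\theta_0=\cL_V\theta_1=0,\qquad \cL_V\theta_2=-2\theta_3,\qquad
 \cL_V\theta_3=2\theta_2 .
\]
Since $V$ projects to the Killing field $Z$, it also preserves $g$, $gZ$,
$f_1$ and $\eta=\theta_1-\frac12gZ$. So it preserves $\tilde g_P$.
\end{proof}

\begin{Rem}\label{signRem}
Formula \eqref{BEq} also gives the signature. Where $g(Z,Z)\neq0$, the form
$\tilde g_P$ on $TP/\bR V\cong\pi^*TM$ is the orthogonal sum of $g$ on
$(\bH Z)^\perp$ and $(f_1/f)\,g$ on $\bH Z$. Up to a conformal factor, this
is the elementary deformation of \cite{MS}, and $B^{-1}$ is the endomorphism
used in \cite{CST} to compare it with $g$.
\end{Rem}

\subsection{Comparison with the hyper-K\"ahler cone}\label{coneSec}

We now identify $g'$ with the metric originally attached to $(M,g,Z,f)$. Put
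$a=\sum i_\al a_\al$. The construction of \cite[Section 2]{ACM} starts from
the form
\[ \hat\om=d\Big(|q|^2f\big(\Im(dq\,q^{-1})+q\,a\,q^{-1}\big)\Big) \]
on $\bH^*\times P$. Its components are the K\"ahler forms of a cone metric on
the local leaf space of the vector field $(qi_1,-V)$, or equivalently on the
transversal $\bH^*\times M'$. The quaternionic K\"ahler manifold is the
quotient of the hypersurface of radius one by $\mathrm{Sp}(1)$, acting on $q$
from the left. We use only this definition.

\begin{Prop}
Put $u=\sqrt{2|f|}\,q$. On $\bH^*\times M'$ the components of $\hat\om$ are
the K\"ahler forms of the hyper-K\"ahler metric
\[ \hat g=\sigma\,|du+ua|^2+|u|^2g' . \]
Consequently $g'$ is the metric given by the HK/QK correspondence.
\end{Prop}

\begin{proof}
Put $\kappa=du+ua$. Then
\[
 \hat\om=\frac\sigma2\,d\big(\Im(du\,\bar u)+ua\bar u\big)
 =\frac\sigma2\big(-\kappa\wedge\bar\kappa+u(da-a\wedge a)\bar u\big).
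\]
By \eqref{omegaprimeEq}, this says that
\[
 (\hat g-\hat\om)(X,Y)=\sigma\,\kappa(X)\overline{\kappa(Y)}+h'(uX',uY'),
\]
where $X',Y'$ are the components along $M'$. The isomorphism
$X\mapsto(\kappa(X),uX')$ onto $\bH\oplus TM'$ turns the right-hand side into
a nondegenerate Hermitian form. As $\hat\om$ is closed, this structure is
hyper-K\"ahler by Lemma \ref{HitchinLem}. A hyper-K\"ahler metric is
determined by its three K\"ahler forms, so $\hat g$ is the cone metric of
\cite{ACM}. Its radius is $|u|$, and $\{|u|=1\}\to(M',g')$ is a
pseudo-Riemannian submersion with horizontal distribution $\ker\kappa$.
\end{proof}

\section{The metric of the K/K correspondence}

Let $(M,g,J)$ be a K\"ahler manifold with K\"ahler form $\om_1$, and let $Z$
be a Killing field with $df=-\om_1Z$. Assume again that $f$ and $f_1$ have no
zeros, and take $P,\eta,g_P,V,\theta_0,\theta_1$ as in Section
\ref{formulaSec}.

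\begin{Th}
The tensor $\tilde g_P=g_P-\frac2f(\theta_0^2+\theta_1^2)$ is $V$-invariant
with kernel $\bR V$. On every hypersurface $M'\subset P$ transversal to $V$,
the tensor $\tilde g_P/(2|f|)$ restricts to a K\"ahler metric.
\end{Th}

\begin{proof}
Repeat the computations in the proof of Theorem \ref{mainThm} with $\bC$ in
place of $\bH$. They give the first assertion and an almost Hermitian
structure $(g',J')$ on $M'$ with the closed fundamental form
$\frac\sigma2da_1$. Since $Z$ is Killing and holomorphic, $d(gZ)$ is of type
$(1,1)$, and so is $d\eta$. The horizontal lift $L$ of $T^{0,1}M$ is
therefore involutive. It is preserved by $V$, so $L\oplus\bC V$ is
involutive, and so is its intersection with $TM'\otimes\bC$. That
intersection is the $(0,1)$-bundle of $J'$. Hence $J'$ is integrable.
\end{proof}

\section{Application to the c-map}

Here we follow the computation in \cite[Section 4]{ACDM}, except that a
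choice of basis replaces its block matrix calculation.

\subsection{Special K\"ahler domains and the rigid c-map}

Let $M\subset\{z^0\neq0\}\subset\bC^{n+1}$ be a $\bC^*$-invariant domain and
$F$ a holomorphic function on $M$, homogeneous of degree two, with Hessian
matrix $\sF$. Assume that $N=2\Im\sF$ has signature $(1,n)$ and that
$r^2=z^tN\bar z>0$. These are the local models of conical affine special
K\"ahler manifolds \cite{ACD}. The metric $g_M=dz^tNd\bar z$ has potential
$r^2$. The projective special K\"ahler metric $g_{\bar M}$ on
$\bar M=M/\bC^*$ has potential $\cK=-\log(X^tN\bar X)$, where $X=z/z^0$. With
$\phi=\arg z^0$ and $d^c=i(\bar\partial-\partial)$, it follows that
\[
 g_M=dr^2+r^2(\tilde\eta^2-g_{\bar M}),\qquad
 \om_M=\tfrac12d(r^2\tilde\eta),\qquad
 \tilde\eta:=d^c\log r=d\phi-\tfrac12d^c\cK .
\]
Let $(\zt,\zeta)$ be the real fibre coordinates of $T^*M=M\times\bR^{2n+2}$,
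and put $A=d\zt+\sF\,d\zeta$. The rigid c-map \cite{CFG,ACD} is the
hyper-K\"ahler structure of signature $(4,4n)$ on $T^*M$ given by
\[
 g=g_M+A^tN^{-1}\bar A,\qquad \om_1=\om_M+\tfrac12d\zt^t\wedge d\zeta,\qquad
 \om_2+i\om_3=i\,dz^t\wedge A .
\]
Let $Z=2\partial_\phi$ be the generator of
$(z,\zt,\zeta)\mapsto(e^{2it}z,\zt,\zeta)$. This flow preserves $\sF$, $A$,
$g$ and $\om_1$, and multiplies $\om_2+i\om_3$ by $e^{2it}$. Hence $Z$ is
Killing and $\cL_ZJ_2=-2J_3$. Moreover $gZ=2r^2\tilde\eta$ and
$\om_1Z=-d(r^2)$. For any $c\in\bR$ we may thus take
\[ f=r^2-c,\qquad f_1=-r^2-c . \]

\subsection{The deformed Ferrara--Sabharwal metric}

Define real symmetric matrices $\cR,\cI$ and a quadratic differential form
$H$ by
\[
 \cN=\cR+i\cI=\bar\sF+i\,\frac{Nzz^tN}{z^tNz},\qquad
 H=d\zeta^t\cI\,d\zeta+(d\zt+\cR\,d\zeta)^t\cI^{-1}(d\zt+\cR\,d\zeta).
\]
The next lemma expresses the familiar relation between the Weil and Griffiths
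complex structures; compare \cite{CHM}.

\begin{Lem}\label{fibreLem}
The matrix $\cN$ is well defined, $\cI$ is positive definite, and
\[ \tfrac12H+A^tN^{-1}\bar A=\frac{2}{r^2}\,|z^tA|^2 . \]
\end{Lem}

\begin{proof}
Both $z$ and $\bar z$ are positive for the Hermitian form $v^tN\bar w$ of
signature $(1,n)$. Complete $\bar z/r$ to an orthonormal basis by negative
vectors $w_1,\dots,w_n$. Their span is $\{w:w^tNz=0\}$ and cannot contain
$z$, so $z^tNz\neq0$. Since $\sF-\bar\sF=iN$, we have
\[ \cN z=\sF z,\qquad \cN w_k=\bar\sF w_k . \]
Inserting this in $2i\,v^t\cI\bar w=(\cN v)^t\bar w-v^t\overline{\cN w}$
shows that $2\cI$ is positive definite with orthonormal basis
$z/r,w_1,\dots,w_n$. Now $H=C^t\cI^{-1}\bar C$ for $C=d\zt+\cN d\zeta$, and
$z^tC=z^tA$, $w_k^tC=w_k^t\bar A$. Expanding in the two bases gives
\[
 \tfrac12H=\frac{|z^tA|^2}{r^2}+\sum|w_k^t\bar A|^2,\qquad
 A^tN^{-1}\bar A=\frac{|z^tA|^2}{r^2}-\sum|w_k^t\bar A|^2 .
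\]
The lemma follows by adding these equations.
\end{proof}

\begin{Th}
For the rigid c-map with $f=r^2-c$, the metric $-2\sigma g'$ is the one-loop
deformed Ferrara--Sabharwal metric
\begin{equation}\label{FSEq}
\begin{split}
 g^c_{FS}={}&\frac{\rho+c}{\rho}\,g_{\bar M}
 +\frac{1}{4\rho^2}\frac{\rho+2c}{\rho+c}\,d\rho^2
 +\frac{1}{2\rho}H+\frac{2c}{\rho^2}e^{\cK}|X^tA|^2\\
 &+\frac{1}{4\rho^2}\frac{\rho+c}{\rho+2c}
 \big(d\tilde\phi+\zeta^td\zt-\zt^td\zeta+c\,d^c\cK\big)^2 .
\end{split}
\end{equation}
It is quaternionic K\"ahler with reduced scalar curvature $-2$ on the subset
of $\bar M\times\bR^{2n+4}$ where $\rho>-c$ and $\rho\neq0,-2c$. It is
positive definite for $\rho>\max\{0,-2c\}$, of signature $(4n,4)$ for
$-c<\rho<-2c$, and of signature $(4,4n)$ for $-c<\rho<0$. For $c=0$ it is the
Ferrara--Sabharwal metric.
\end{Th}

\begin{proof}
Over $\{r^2\neq|c|\}$ take the trivial circle bundle with angular coordinate
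$s$, and put
\[
 \psi=ds+\tfrac14(\zt^td\zeta-\zeta^td\zt)+\tfrac c2\tilde\eta,\qquad
 \eta=\psi+\tfrac12f_1\tilde\eta .
\]
Then $d\eta=\om_1-2\om_M=\om_1-\frac12d(gZ)$, as required, and
\[
 \theta_0=-r\,dr,\qquad \theta_1=\psi+\tfrac12f\tilde\eta,\qquad
 \theta_3-i\theta_2=z^tA .
\]
In $\tilde g_P$ the terms in $\psi\tilde\eta$ and $\tilde\eta^2$ cancel.
Using Lemma \ref{fibreLem}, we are left with
\[
 \tilde g_P=-r^2g_{\bar M}+\Big(1-\frac{2r^2}{f}\Big)dr^2
 +\Big(\frac2{f_1}-\frac2f\Big)\psi^2-\frac12H
 +\Big(\frac2{r^2}-\frac2f\Big)|z^tA|^2 .
\]
The hypersurface $M'=\{\phi=0\}$ is transversal to $V$, since $d\phi(V)=2$.
Put $\rho=f$ and $\tilde\phi=-4s$, and pass to the cover on which
$\tilde\phi$ is real-valued. On $M'$ we have
\[
 r^2=\rho+c,\qquad f_1=-(\rho+2c),\qquad \tilde\eta=-\tfrac12d^c\cK,\qquad
 |z^tA|^2=r^2e^{\cK}|X^tA|^2 .
\]
With these substitutions $-2\sigma g'=-\tilde g_P/\rho$ becomes \eqref{FSEq}.
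By Theorem \ref{mainThm} it is quaternionic K\"ahler, with reduced scalar
curvature $4\sigma/(-2\sigma)=-2$.

Finally, $g$ is positive definite on $\bH Z$ and negative definite on
$(\bH Z)^\perp$. By Remark \ref{signRem}, $-\tilde g_P/\rho$ is definite on
these two bundles, of ranks $4$ and $4n$, with the signs of $\rho+2c$ and
$\rho$ respectively. This gives the stated signatures.
\end{proof}

\end{document}
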